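# A short proof of the Tamir–Weinberger random coding bound for frequency-based channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tamir and Weinberger proved a random coding bound for the channel whose input is a probability vector on $n$ letters and whose output is $N$ independent samples from it. We give a short, self-contained proof of a stronger bound. It combines the union–Bhattacharyya bound with a rotation of the sphere and the Cauchy–Schwarz inequality, and needs neither a large-deviation estimate nor Stirling's formula. We recover their theorem at every blocklength and for every Dirichlet parameter they allow, with a smaller prefactor. We also give short proofs of their achievable-rate theorem and their expurgated bound.

## 1. Introduction

### Setting

Logarithms are natural, and $[x]_+=\max\{x,0\}$. Let $n,N$ be positive integers and put $r=N/n$.

A code consists of $M$ probability vectors on $\{1,\dots,n\}$. One of them is chosen uniformly. The receiver sees $N$ independent samples from it and decodes by maximum likelihood, breaking ties arbitrarily. A code of rate $R\ge0$ has $M=\lceil e^{nR}\rceil$ codewords, so $M-1\le e^{nR}$.

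Let $\varepsilon_\alpha$ be the average error probability when the codewords are drawn independently from the symmetric Dirichlet law $\mathrm{Dir}(\alpha)$. This law has density
$$
f_\alpha(q)=\frac{\Gamma(n\alpha)}{\Gamma(\alpha)^n}\prod_{i=1}^n q_i^{\alpha-1}.
$$
Equivalently, it is the law of $n$ independent $\mathrm{Gamma}(\alpha,1)$ variables divided by their sum.

### Known results

Following Tamir and Weinberger [1], define
$$
\begin{aligned}
\Psi(t)&=(1+t)\log(1+t)-t\log t=\log(1+t)+t\log(1+1/t),\\
\Lambda(r,\alpha,\xi)&=\alpha\Psi(\xi r/\alpha)-(\alpha-\tfrac12)\log(\alpha+\xi r)-\tfrac12\log(2\pi)+\log\Gamma(\alpha),\\
\Delta(r)&=\inf_{q>2}\Big\{(1-\tfrac1q)\Psi(r)+\tfrac1q\log\big[1+(2\pi)^{-q/2}\zeta(q/2)\big]\Big\},\\
E_\alpha(R,r)&=\sup_{\xi,\mu>0}\min\big\{[\Lambda(r,\alpha,\xi)-\xi(\Delta(r)+\mu)-R]_+,\ \mu\big\},
\end{aligned}
$$
and $E_{\mathrm r}(R,r)=\sup_{\alpha>1/2}E_\alpha(R,r)$. Their main theorem [1, Theorem 1] states that, for subexponentially growing $r=r_n$, the random coding error probability is at most
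$$
2\sqrt{2\pi eN}\;e^{-nE_{\mathrm r}(R,r)}. \tag{1}
$$
The ensemble depends on $\alpha$: their proof bounds $\varepsilon_\alpha$ with exponent $E_\alpha$ and then optimizes over $\alpha$. They deduce an achievable rate [1, Theorem 4], and separately prove an expurgated bound [1, Theorem 3].

The proof of (1) in [1] has three parts:

- a Chernoff bound conditional on the output, evaluated through Dirichlet product moments and refined Stirling estimates;
- a large-deviation bound for the empirical divergence of a multinomial sample, proved with Stirling's formula and Hölder's inequality;
- a split of the outputs into typical and atypical ones.

To my knowledge, this is the only previous proof of (1). The product-moment method was adapted to quantized codewords in [4], and that work was extended to noisy sequencing in [5]. Gerzon, Shomorony and Weinberger [2, 3] obtain finite-resolution capacity bounds from Feinstein's lemma and Poissonization. Su, Wang and Guruswami [6] reach rate $(1-o(1))\frac12\log r$ with Reed–Solomon codes. These results concern asymptotic rates and do not give (1).

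### What is new

Let $T=\binom{N+n-1}{N}$ be the number of possible output histograms, and put
$$
R_0(r)=\tfrac12\Psi(r)-\log 2 .
$$

**Theorem 1.** For all positive integers $n,N,M$,
$$
\varepsilon_{1/2}\;\le\;(M-1)\,\frac{2^{n-1}}{\sqrt T}\;\le\;(M-1)\sqrt{N+1}\;e^{-nR_0(r)} .
$$

The resulting exponent $[R_0-R]_+$ is at least $E_{\mathrm r}$ at every rate, so a plain union bound suffices to prove (1). We obtain both the fixed-$\alpha$ form and the optimized form, with no growth condition on $r$.

**Theorem 2 (the main theorem of [1], with a smaller prefactor).** For all $n,N$, all rates $R\ge 0$ and all $\alpha\ge\frac12$,
$$
\varepsilon_\alpha\le\sqrt{N+1}\;e^{-nE_\alpha(R,r)}
\qquad\text{and}\qquad
\varepsilon_{1/2}\le\sqrt{N+1}\;e^{-nE_{\mathrm r}(R,r)} .
$$

Sections 2 and 3 contain the whole proof. Sections 4 and 5 treat the other two theorems of [1].

The tools are classical: the union–Bhattacharyya bound [7, Section 5.3], Bhattacharyya's square-root map from the simplex to the sphere [8], and rotation invariance of random spherical codes, as in Shannon [9]. The moment estimate is the usual log-convexity argument for Wallis integrals.

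The Bhattacharyya bound and the Gaussian representation of $\mathrm{Dir}(\frac12)$ also appear in the expurgation argument of [1]. There they are followed by Chernoff estimates that give a positive exponent only at very low rates. The key step here is to use inequality (3) below instead.

## 2. Proof of Theorem 1

**Step 1: the union bound.** Let $B(p,q)=\sum_i\sqrt{p_iq_i}$. If $p$ is sent, the probability that the output is at least as likely under $q$ as under $p$ is at most
$$
\sum_{y\in\{1,\dots,n\}^N}\ \prod_{j=1}^N\sqrt{p_{y_j}q_{y_j}}=B(p,q)^N .
$$
Hence, for any code $p(1),\dots,p(M)$,
$$
\mathbb P(\text{error}\mid m\text{ sent})\le\sum_{m'\ne m}B\big(p(m),p(m')\big)^N. \tag{2}
$$

**Step 2: rotation.** Let $Z$ be a standard Gaussian vector in $\mathbb R^n$. Then $U=Z/\|Z\|$ is uniform on the unit sphere and independent of $\|Z\|$. Since $Z_i^2/2\sim\mathrm{Gamma}(\frac12,1)$, the vector $Q=(U_1^2,\dots,U_n^2)$ has law $\mathrm{Dir}(\frac12)$.

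Fix any probability vector $p$, and let $v$ be the unit vector $(\sqrt{p_1},\dots,\sqrt{p_n})$. Then $B(p,Q)=\sum_i v_i|U_i|$. The $2^n$ orthants contribute equally to its moments, so
$$
\mathbb E\,B(p,Q)^N
=2^n\,\mathbb E\big[\langle v,U\rangle^N\,\mathbf 1\{U_1,\dots,U_n\ge0\}\big]
\le 2^n\,\mathbb E\big[[\langle v,U\rangle]_+^N\big]
=2^{n-1}\,\mathbb E|U_1|^N . \tag{3}
$$
The last equality holds because $\langle v,U\rangle$ has the same symmetric law as $U_1$.

**Step 3: Cauchy–Schwarz.** Put $a_k=\mathbb E|U_1|^k=\mathbb E|Z_1|^k/\,\mathbb E\|Z\|^k$. The density of $\|Z\|$ is proportional to $s^{n-1}e^{-s^2/2}$, so integration by parts gives $\mathbb E\|Z\|^{k+2}=(k+n)\,\mathbb E\|Z\|^k$. Likewise $\mathbb E|Z_1|^{k+2}=(k+1)\,\mathbb E|Z_1|^k$. By Cauchy–Schwarz,
$$
a_{k+1}^2\le a_k\,a_{k+2}=\frac{k+1}{k+n}\,a_k^2 .
$$
Since $a_0=1$, it follows that
$$
a_N^2\le\prod_{k=0}^{N-1}\frac{k+1}{k+n}=\frac1T .
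$$

**Step 4: exponential form.** The function $s\mapsto\log\frac{s+n}{s+1}$ is nonincreasing, so
$$
\log T\ge\int_0^N\log\frac{s+n}{s+1}\,ds=n\Psi(r)-\Psi(N)\ge n\Psi(r)-\log\big(e(N+1)\big).
$$
Combining Steps 2–4 and using $\sqrt e<2$, we get, for every $p$,
$$
\mathbb E\,B(p,Q)^N\le\frac{2^{n-1}}{\sqrt T}\le\sqrt{N+1}\;e^{-nR_0(r)}. \tag{4}
$$
Averaging (2) over the code proves Theorem 1. ∎

## 3. Proof of Theorem 2

It remains to allow $\alpha>\frac12$ and to compare the exponents.

**Step 1: changing $\alpha$.** Define $g$ by $\Gamma(x)=(x/e)^xe^{-g(x)}$ for $x>0$. Rescaling Euler's integral gives
$$
e^{-g(x)}=\int_0^\infty\big(se^{1-s}\big)^x\,\frac{ds}{s}.
$$
Since $se^{1-s}\le1$, the function $g$ is increasing. For $\alpha\ge\frac12$ put $c_\alpha=g(\alpha)-g(\frac12)\ge0$. We show that moving from $\frac12$ to $\alpha$ lowers our exponent by at most $c_\alpha$, while it lowers $\Lambda$ by at least $c_\alpha$.

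The AM–GM inequality gives $\prod_i(nq_i)\le1$ on the simplex. Therefore
$$
\frac{f_\alpha(q)}{f_{1/2}(q)}=e^{nc_\alpha}\,e^{g(n/2)-g(n\alpha)}\prod_{i=1}^n(nq_i)^{\alpha-1/2}\le e^{nc_\alpha}.
$$
So (4) holds for $Q\sim\mathrm{Dir}(\alpha)$ and every $p$, with an extra factor $e^{nc_\alpha}$. By (2),
$$
\varepsilon_\alpha\le\sqrt{N+1}\;e^{-n(R_0(r)-c_\alpha-R)}. \tag{5}
$$

On the other hand, expanding the definition of $\Lambda$ with $t=\xi r$ gives
$$
\Lambda(r,\alpha,\xi)+g(\alpha)=(t+\tfrac12)\log(t+\alpha)-\alpha-t\log t-\tfrac12\log(2\pi).
$$
The derivative of the right side in $\alpha$ is $\frac{t+1/2}{t+\alpha}-1\le0$. Using $\Gamma(\frac12)=\sqrt\pi$, we obtain
$$
\Lambda(r,\alpha,\xi)\le\Lambda(r,\tfrac12,\xi)-c_\alpha=\tfrac12\Psi(2\xi r)-\tfrac12\log2-c_\alpha. \tag{6}
$$

**Step 2: a tangent line.** All we need about $\Delta$ is that $\Delta(r)\ge\frac12\Psi(r)$, which is immediate from its definition. The function $\Psi$ is concave, with $\Psi(0)=0$ and $\Psi'(t)=\log(1+1/t)$. Put $u=\max\{r,1\}$. Then
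$$
2r\log(1+1/u)\le\Psi(r). \tag{7}
$$
For $r\le1$, this says $r\Psi(1)\le\Psi(r)$, which follows from concavity. For $r\ge1$, it says $(1+1/r)^r\le1+r$, which is Bernoulli's inequality $(1-\frac1{1+r})^r\ge\frac1{1+r}$.

Bounding $\Psi$ by its tangent at $u$ and applying (7), we get
$$
\Psi(2\xi r)\le\log(1+u)+2\xi r\log(1+1/u)\le\log(1+u)+2\xi\Delta(r).
$$
Together with (6), this gives, for all $\xi>0$ and $\alpha\ge\frac12$,
$$
\Lambda(r,\alpha,\xi)-\xi\Delta(r)\le\tfrac12\log\frac{1+u}{2}-c_\alpha. \tag{8}
$$

**Step 3: conclusion.** By the definition of $R_0$,
$$
R_0(r)=\tfrac12\log\frac{1+r}2+\delta(r),\qquad\text{where}\quad\delta(r)=\tfrac12\log\frac{(1+1/r)^r}{2}. \tag{9}
$$
The function $\delta$ is strictly increasing, and $\delta(1)=0$.

If $E_\alpha(R,r)=0$, the first claim of Theorem 2 is trivial. Otherwise, dropping $\mu$ from the definition of $E_\alpha$ and using (8) gives
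$$
0<E_\alpha(R,r)\le\tfrac12\log\frac{1+u}2-c_\alpha-R .
$$
This forces $u>1$, so $u=r>1$. By (9), $E_\alpha(R,r)\le R_0(r)-c_\alpha-R$, and (5) proves the first claim.

By (6), $E_\alpha\le E_{1/2}$ for every $\alpha>\frac12$. Hence $E_{\mathrm r}\le E_{1/2}$, and the second claim follows from the first. ∎

**Remark.** Since $\Lambda$ is continuous in $\alpha$, in fact $E_{\mathrm r}=E_{1/2}$. So $\alpha=\frac12$ optimizes the exponent of [1], as was observed numerically there.

The bound (1) also holds for ensembles with $\alpha$ strictly above $\frac12$. By (5) and Step 3, $\varepsilon_\alpha\le e^{nc_\alpha}\sqrt{N+1}\,e^{-nE_{\mathrm r}}$. This is at most (1) whenever $\alpha$ is close enough to $\frac12$ that $nc_\alpha\le1$.

## 4. The achievable rate

Theorem 4 of [1] asserts the achievability of
$$
R_{\mathrm{LB}}(r)=\sup_{\alpha>1/2,\ \xi>0}\{\Lambda(r,\alpha,\xi)-\xi\Delta(r)\}.
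$$
Under the assumptions of [1], we obtain this rate itself, and not only the rates below it.

**Corollary 3.** Let $r_n$ be nondecreasing with $\log r_n=o(n)$. There are codes with at least $e^{nR_{\mathrm{LB}}(r_n)}$ codewords whose average error probability tends to $0$. The same holds with $R_0(r_n)-\eta$ in place of $R_{\mathrm{LB}}(r_n)$, for any fixed $\eta>0$.

*Proof.* Apply Theorem 1 with $M=\lceil e^{n(R_0(r_n)-\eta)}\rceil$. Some code of this size has error probability at most $\sqrt{nr_n+1}\,e^{-n\eta}$, which tends to $0$. This proves the second statement.

If $r_n\le1$ for all $n$, then $R_{\mathrm{LB}}(r_n)\le0$ by (8), and one codeword suffices. Otherwise there is $r_*>1$ with $r_n\ge r_*$ for all large $n$. Then (8) and (9) give $R_{\mathrm{LB}}(r_n)\le R_0(r_n)-\delta(r_*)$, and we take $\eta=\delta(r_*)$. ∎

The improvement from $R_{\mathrm{LB}}$ to $R_0$ is unbounded in $r$. The derivation of (8) works for any $u>0$ satisfying (7), and $u=2r/\Psi(r)$ is such a value because $\log(1+1/u)\le1/u$. Since $\Psi(r)=\log r+1+o(1)$ as $r\to\infty$,
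$$
R_{\mathrm{LB}}(r)\le\tfrac12\log r-\tfrac12\log\log r+o(1),
\qquad
R_0(r)=\tfrac12\log r-\tfrac12\log\frac4e+o(1).
$$
Thus $R_0$ is asymptotically within $0.194$ nats of the converse bound $\frac12\log r+o(1)$ of [2], which [1] notes also holds for unlimited resolution. We do not claim that $R_0$ is the capacity.

For example, at $r=400$, Figure 1 of [1] shows $E_{\mathrm r}(0,r)\approx1.76$ and $R_{\mathrm{LB}}(r)\approx1.93$. Theorem 1 raises both numbers to $R_0(400)\approx2.80$.

## 5. The expurgated bound

The remaining theorem of [1] follows from (2) and Gilbert's greedy construction [10]. Let $X,Y$ be independent standard Gaussians with distribution function $\Phi$, and set
$$
F(\kappa)=\frac4{\sqrt{2\pi}}\int_0^\infty e^{-(1-\kappa^2)x^2/2}\,\Phi(\kappa x)\,dx=\mathbb E\,e^{\kappa|XY|}.
$$
The two expressions agree because $\mathbb E\,e^{b|Y|}=2e^{b^2/2}\Phi(b)$. Put
$$
G(x)=\sup_{0<\kappa<1}\{\kappa x-\log F(\kappa)\},\qquad J(\sigma)=\tfrac12(\sigma-\log\sigma-1).
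$$
With its nested suprema merged, the expurgated exponent of [1] is
$$
E_{\mathrm{ex}}(R,r)=\sup_{\rho>1,\ \lambda,\sigma\in(0,1)}\rho\Big(\min\Big\{\frac r\rho\log\frac1\lambda,\ G(\lambda\sigma),\ J(\sigma)\Big\}-R\Big).
$$
Theorem 3 of [1] says that this exponent is asymptotically achievable for the maximal error probability. Here is a finite-length version.

**Proposition 4.** For all $n\ge18$, $N\ge1$ and $R\ge0$, some code of rate $R$ has maximal error probability at most $e^{-nE_{\mathrm{ex}}(R,r)}$.

*Proof.* We may assume $E_{\mathrm{ex}}(R,r)>0$. Jensen's inequality gives $\log F(\kappa)\ge\kappa\,\mathbb E|XY|=2\kappa/\pi$, so $G(x)\le0$ for $x\le2/\pi$. Every positive term in the supremum therefore has $\lambda\sigma>2/\pi$, and in particular $\lambda,\sigma>3/5$. Since $J$ decreases on $(0,1)$, it follows that
$$
R<J(3/5)<0.056,\qquad E_{\mathrm{ex}}(R,r)\le r\log\tfrac53-R. \tag{10}
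$$

Let $\ell=\lfloor n/4\rfloor$, and label $4\ell$ of the letters by the pairs in $\{1,\dots,\ell\}\times\{1,2,3,4\}$. For a word $w\in\{1,2,3,4\}^\ell$, let $p_w$ be uniform on the $\ell$ letters $(j,w_j)$. Then $B(p_w,p_{w'})=A(w,w')/\ell$, where $A(w,w')$ counts the positions in which the words agree.

For each $w$ we have $\sum_{w'}5^{A(w,w')}=8^\ell$. So at most $8^\ell5^{-3\ell/5}$ words $w'$ satisfy $A(w,w')\ge3\ell/5$. Greedy selection therefore yields a code with all pairwise coefficients $B$ at most $3/5$, of size at least
$$
\frac{4^\ell}{8^\ell\,5^{-3\ell/5}}=\Big(\frac{5^{3/5}}2\Big)^{\ell}\ge e^{0.27(n-3)/4}\ge e^{0.056\,n}>e^{nR}.
$$
Keep $\lceil e^{nR}\rceil$ of its codewords. By (2) and (10), each has error probability at most $e^{nR}(3/5)^N\le e^{-nE_{\mathrm{ex}}(R,r)}$. ∎

## References

[1] R. Tamir and N. Weinberger, *Achievable rates and error probability bounds of frequency-based channels of unlimited input resolution*, arXiv:2504.18364, 2025.

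[2] Y. Gerzon, I. Shomorony and N. Weinberger, *Capacity of frequency-based channels: Encoding information in molecular concentrations*, IEEE Transactions on Information Theory, 2025; arXiv:2405.07785.

[3] Y. Gerzon, I. Shomorony and N. Weinberger, *On the capacity of noisy frequency-based channels*, arXiv:2601.10329, 2026.

[4] R. Tamir, N. Weinberger and A. Guillén i Fàbregas, *DNA storage in the short molecule regime*, arXiv:2511.14284, 2025.

[5] R. Tamir, N. Weinberger and A. Guillén i Fàbregas, *Concatenated codes for short-molecule DNA storage with sequencing channels of positive zero-undetected-error capacity*, arXiv:2602.12800, 2026.

[6] B.-Y. Su, H.-P. Wang and V. Guruswami, *Frequency coding over noisy sampling*, arXiv:2608.00539, 2026.

[7] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

[8] A. Bhattacharyya, *On a measure of divergence between two multinomial populations*, Sankhyā 7 (1946), 401–406.

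[9] C. E. Shannon, *Probability of error for optimal codes in a Gaussian channel*, Bell System Technical Journal 38 (1959), 611–656.

[10] E. N. Gilbert, *A comparison of signalling alphabets*, Bell System Technical Journal 31 (1952), 504–522.
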